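\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bn}{\mathfrak{b}}
\newcommand{\bd}{\mathfrak{d}}

\begin{document}

\title{A short proof that every knot has neighbors of high bridge distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blair, Campisi, Johnson, Taylor, and Tomova showed that one crossing change can give any knot arbitrarily large bridge distance, while also prescribing its bridge number. We give a short proof. We sort the curves on a bridge sphere into two halves, according to which of two fixed curves they cross more often. The crossing change is then found using the textbook inequality for intersection numbers under a Dehn twist and one outermost disc argument.
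\end{abstract}

\section{Introduction}

How much can a single crossing change do to a knot? The \emph{Gordian graph} gives this question a home: its vertices are the knot types, and two of them are \emph{neighbors} if one crossing change turns one into the other. Two measures of the complexity of a knot $K$ are its bridge number $\bn(K)$ and its bridge distance $\bd(K)$, both recalled in Section~\ref{sec:bridge}. Blair, Campisi, Johnson, Taylor, and Tomova \cite{BCJTT} discovered that neither is bounded on the neighbors of any knot.

\begin{theorem}[\cite{BCJTT}]\label{main}
Let $K$ be a knot and let $b$ and $n$ be natural numbers with $b\geq \max(3,\bn(K))$. Then a single crossing change converts $K$ into a knot $K'$ with $\bn(K')=b$ and $\bd(K')\geq n$.
\end{theorem}

The original proof starts from a theorem of Blair, Tomova, and Yoshizawa \cite{BTY}, which supplies a curve far from one disc set of a bridge sphere. It improves this to a curve far from both disc sets, bounds the subsurface projections of the disc sets, and uses those projections to choose two further curves. The last of these determines the crossing change.

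The proof given here needs none of these steps, and it uses no laminations or train tracks. It concerns one explicit set $\cH$ of curves, which contains roughly half of them, and it has two parts.
\begin{itemize}
\item A single Dehn twist, around a twice-punctured disc, can move $\cH$ arbitrarily far from itself (Proposition~\ref{far}).
\item Some homeomorphic image of $\cH$ contains both disc sets (Proposition~\ref{both}).
\end{itemize}
Together these give a crossing change that drives the two disc sets apart. As in \cite{BCJTT}, a theorem of Tomova is quoted at the very end to identify the bridge number. It plays no part in finding the crossing change or in estimating the distance.

\subsection{Notation, Terminology, and Conventions}

Throughout, $P$ is a sphere with $2b\geq 6$ punctures. A \emph{curve} is a simple closed curve in $P$ with at least two punctures on each side, usually taken up to isotopy. A \emph{crossing curve} is one that bounds a twice-punctured disc. We write $i(x,y)$ for the geometric intersection number, and we say that $x$ \emph{meets} $y$ if $i(x,y)>0$. Homeomorphisms of $P$ preserve orientation and may permute the punctures. The Dehn twist around $c$ is $T_c$, so that $gT_cg^{-1}=T_{g(c)}$ for every homeomorphism $g$.

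We use three basic facts from \cite{FM}. Two curves intersect minimally exactly when they form no unpunctured bigon. A curve can be isotoped to intersect minimally each of finitely many curves that already intersect each other minimally. Finally, $i(x,y)$ is also the least number of crossings attainable by a homotopy of $x$.

\section{Bridge Spheres and Crossing Changes}\label{sec:bridge}

Let $B\subset\mathbb{R}^3$ be the unit ball. For $j=1,\dots,2b$, let $p_j$ be the point on its equator at longitude $j\pi/b$. Let $\kappa$ be the union of the $b$ chords $p_1p_2,\ p_3p_4,\ \dots,\ p_{2b-1}p_{2b}$. A \emph{trivial tangle} with $b$ strands is a pair homeomorphic to $(B,\kappa)$. We take $\partial B\setminus\kappa$ as our model of $P$, and we let $\cD$ be the set of curves that bound discs in $B\setminus\kappa$.

A \emph{bridge sphere} for a knot $K\subset S^3$ is a sphere $P$, punctured by $K$, that cuts $(S^3,K)$ into two trivial tangles. The number of strands in each is $b(K,P)$, and the least possible value is the \emph{bridge number} $\bn(K)$. Every larger value also occurs, since we can \emph{perturb} a bridge sphere by introducing a cancelling maximum and minimum of $K$.

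The curves bounding discs in the complement of $K$ above $P$ form the \emph{disc set} $\cU$, and those bounding discs below $P$ form the disc set $\cL$. Identifying the lower tangle with $(B,\kappa)$, we have
\[
\cL=\cD \qquad\text{and}\qquad \cU=h\cD
\]
for some homeomorphism $h$ of $P$. (We may take $h$ to preserve orientation, because $(B,\kappa)$ is symmetric under reflection in the equatorial plane.)

The \emph{curve complex} is the graph with one vertex for each curve, in which distinct curves are adjacent if they do not meet. Let $d$ be its path metric. The distance between two sets of curves is the least distance between their members.

\begin{definition}
The \emph{distance} of a bridge sphere with $b(K,P)\geq3$ is $d(K,P)=d(\cU,\cL)$. If $\bn(K)\geq 3$, the \emph{bridge distance} $\bd(K)$ is the largest value of $d(K,P)$ among bridge spheres with $b(K,P)=\bn(K)$.
\end{definition}

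\begin{theorem}[Tomova]\label{tomova}
If $P$ and $Q$ are bridge spheres for a knot $K\subset S^3$, with $b(K,P)\geq3$ and $b(K,Q)<b(K,P)$, then $d(K,P)\leq 2b(K,Q)$.
\end{theorem}

For nontrivial $K$ this is a special case of \cite[Theorem 10.3]{Tomova}. That theorem gives $d(K,P)\leq 2-\chi(Q\setminus K)$ unless $Q$ is obtained from $P$ by perturbations, which raise the bridge number, and stabilizations (ordinary or meridional), which raise the genus. For the unknot, Otal \cite{Otal} proved that every bridge sphere is a repeated perturbation of the one-bridge sphere, and so $d(K,P)\leq1$.

Now suppose that $\gamma\subset P$ bounds a twice-punctured disc $G$. Cut $S^3$ along $P$ and reglue the upper tangle using $T_\gamma$. This turns $G$ through one revolution, so its only effect on $K$ is to insert a full twist into the two strands passing through $G$. Reversing one of the two new crossings undoes the full twist. Hence the resulting knot $K'$ differs from $K$ by one crossing change. The sphere $P$ is a bridge sphere for $K'$ with $b(K',P)=b(K,P)$, and
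\begin{equation}\label{newdistance}
d(K',P)=d(T_\gamma\,\cU,\cL).
\end{equation}

\section{Dehn Twists and Half of the Curve Complex}

All of our estimates come from the following inequality.

\begin{lemma}[Twist inequality, {\cite[Proposition 3.4]{FM}}]\label{twist}
For all curves $c,x,y$ and all integers $k$,
\[
\bigl|\, i(T_c^k x,y)-|k|\,i(c,x)\,i(c,y)\,\bigr|\leq i(x,y).
\]
\end{lemma}

To control the error term, we fix two curves that weave through the punctures. Writing $\theta$ for longitude and taking $\epsilon>0$ small, let $\alpha$ be the curve with latitude $\epsilon\cos b\theta$ and let $\beta$ be the curve with latitude $-\epsilon\cos b\theta$. See Figure~\ref{fig}. They cut $P$ into $2b$ once-punctured bigons and two unpunctured polar caps, so they intersect minimally. The rotation $\rho$ through the angle $\pi/b$ about the polar axis exchanges them.

\begin{figure}[ht]
\centering
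\begin{tikzpicture}[scale=1.25]
\draw[thick,domain=0.5:8.5,samples=161,smooth] plot (\x,{0.35*cos(180*\x)});
\draw[thick,dashed,domain=0.5:8.5,samples=161,smooth] plot (\x,{-0.35*cos(180*\x)});
\foreach \j in {1,...,8} {\fill (\j,0) circle (1.3pt);}
\foreach \j in {1,3,5,7} {\draw[gray,rounded corners=9pt] (\j-0.25,-0.6) rectangle (\j+1.25,0.6);}
\draw[gray,rounded corners=12pt] (0.62,-0.8) rectangle (4.38,0.8);
\end{tikzpicture}
\caption{A band around the equator when $b=4$, with its left and right ends identified. The curve $\alpha$ is solid and $\beta$ is dashed. The gray curves form the system $\cM$ of Section~\ref{sec:disc}.}
\label{fig}
\end{figure}

Call a curve \emph{round} if it is a Euclidean circle perpendicular to the equator. For small $\epsilon$, a round curve $m$ crosses $\alpha$ twice. Each side of $m$ contains two consecutive punctures, and $\alpha$ separates these, so there is no unpunctured bigon. The same holds for $\beta$. Thus
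\begin{equation}\label{round}
i(m,\alpha)=i(m,\beta)=2 \quad\text{for every round curve } m.
\end{equation}

\begin{definition}
For a curve $x$, let $\|x\|=i(x,\alpha)+i(x,\beta)$. Let
\[
\cH=\{x : i(x,\alpha)\geq i(x,\beta)\}=\{x:\|x\|\leq 2\,i(x,\alpha)\}.
\]
\end{definition}

Since $\rho$ exchanges $\alpha$ and $\beta$, \emph{every curve outside $\cH$ lies in $\rho\cH$}.

\begin{lemma}[Product bound]\label{product}
For all curves $x$ and $y$, we have $\|x\|>0$ and $i(x,y)\leq\|x\|\,\|y\|$.
\end{lemma}

\begin{proof}
Draw $x$ and $y$ in general position, intersecting $\alpha$ and $\beta$ minimally. Each region cut out by $\alpha\cup\beta$ is a disc with at most one puncture, so no region contains $x$, and $\|x\|>0$. The curve $x$ is cut into $\|x\|$ arcs. Each arc cuts an unpunctured disc off its region, and so is homotopic, relative to its endpoints, to an embedded arc in $\alpha\cup\beta$. Such an arc crosses $y$ at most $\|y\|$ times.
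\end{proof}

\begin{proposition}[One twist moves $\cH$ far]\label{far}
For every $n\geq0$, there is a crossing curve $c_n$ with $d(T_{c_n}\cH,\cH)>n$.
\end{proposition}

\begin{proof}
Let $m$ be a round curve enclosing just $p_1$ and $p_2$, and let $c=T_\alpha^6(m)$. This is a crossing curve. By \eqref{round} and Lemmas~\ref{twist} and~\ref{product}, every $x\in\cH$ satisfies
\[
i(c,x)\geq 6\cdot 2\cdot i(\alpha,x)-\|m\|\,\|x\|\geq 6\|x\|-4\|x\|=2\|x\|.
\]
Using the same two lemmas again, we find that for all $x,y\in\cH$,
\begin{equation}\label{meets}
i(T_cx,y)\geq i(c,x)\,i(c,y)-\|x\|\,\|y\|\geq 3\|x\|\,\|y\|>0.
\end{equation}

Write $N_r(\cH)$ for the set of curves within distance $r$ of $\cH$. By \eqref{meets}, $N_1(\cH)$ is disjoint from $T_c\cH$. It is therefore contained in $f\cH$, where $f=T_c\,\rho$. Since $f$ is an isometry of the curve complex, induction gives
\[
\cH\subset N_n(\cH)\subset f^n\cH .
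\]
Let $c_n=f^n(c)$. Then $T_{c_n}\cH\subset T_{c_n}f^n\cH=f^nT_c\cH$. This last set is disjoint from $f^n\cH$, because $T_c\cH$ is disjoint from $\cH$. Hence $T_{c_n}\cH$ is disjoint from $N_n(\cH)$.
\end{proof}

\section{Trapping the Disc Sets}\label{sec:disc}

Let $\cM$ be a system of disjoint round curves, one enclosing $\{p_{2j-1},p_{2j}\}$ for each $1\leq j\leq b$ and one enclosing $\{p_1,\dots,p_{2j}\}$ for each $2\leq j\leq b-2$. These curves bound disjoint flat discs in $B\setminus\kappa$, and they cut $P$ into twice-punctured discs and pairs of pants.

\begin{definition}
A curve $x$ is \emph{balanced} if $i(x,m)<2\,i(x,m')$ for all $m,m'\in\cM$. Let $\cO$ be the set of balanced curves.
\end{definition}

Taking $m=m'$ shows that a balanced curve meets every member of $\cM$. By \eqref{round}, $\alpha$ is balanced.

\begin{lemma}[Balanced curves meet discs]\label{wave}
Every curve in $\cO$ meets every curve in $\cD$. In particular, $\cO\cap\cD=\varnothing$.
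\end{lemma}

\begin{proof}
Suppose that $x\in\cO$ and $\delta\in\cD$ are disjoint, and draw both to intersect $\cM$ minimally. If $\delta$ missed $\cM$, it would be parallel to a member of $\cM$, and $x$ would meet it. So $\delta$ crosses $\cM$.

Let $E$ be the union of the flat discs, and let $D\subset B\setminus\kappa$ be a disc bounded by $\delta$ and transverse to $E$. After surgering $D$ along innermost circles, we may assume that $D\cap E$ consists of arcs. An outermost arc cuts off a subdisc $D'\subset D$. The arc $w=D'\cap\delta$ has both ends on one curve $m_1\in\cM$, and it is essential in one of the pieces $Y$ into which $\cM$ cuts $P$.

If $Y$ is a twice-punctured disc, then $w$ separates its punctures. Then $D'$ separates the ends of the strand of $\kappa$ in the ball between $Y$ and $E$, which is impossible. So $Y$ is a pair of pants. The arc $w$ cuts it into two annuli, one containing each of the other boundary curves $m_2$ and $m_3$. The arcs of $x\cap Y$ are essential and miss $w$, so any of them with an end on $m_2$ or $m_3$ has its other end on $m_1$. Therefore $i(x,m_1)\geq i(x,m_2)+i(x,m_3)$. But $x$ is balanced, so each term on the right exceeds $i(x,m_1)/2$, a contradiction.
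\end{proof}

\begin{lemma}[Twisting spreads balance]\label{attract}
Let $g$ be a homeomorphism and let $c\in g\cO$. Suppose that $X$ is a set of curves and $C$ is a constant with $\|x\|\leq C\,i(c,x)$ for all $x\in X$. Then $T_c^kX\subset g\cO$ for all sufficiently large $k$.
\end{lemma}

\begin{proof}
For $x\in X$, $m\in g\cM$, and $k>0$, Lemmas~\ref{twist} and~\ref{product} give
\[
\left|\frac{i(T_c^kx,m)}{k\,i(c,x)}-i(c,m)\right|\leq\frac{\|x\|\,\|m\|}{k\,i(c,x)}\leq\frac{C\|m\|}{k}.
\]
The right side is independent of $x$ and tends to $0$. The set $g\cO$ is defined by finitely many strict homogeneous inequalities among intersection numbers with the curves of $g\cM$. These hold for $c$, so they hold for every $T_c^kx$ once $k$ is large.
\end{proof}

\begin{proposition}[Both disc sets lie in one half]\label{both}
If $\cL=\cD$ and $\cU=h\cD$ are the disc sets of a bridge sphere, then there is a homeomorphism $g$ with $\cU\cup\cL\subset g\cH$.
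\end{proposition}

\begin{proof}
We first find a homeomorphism $t$ such that
\[
t(\alpha)\in\cO\qquad\text{and}\qquad t\cO\cap\cU=\varnothing.
\]
If $\cO\cap\cU=\varnothing$, the identity will do. Otherwise, choose $u\in\cO\cap\cU$. By Lemma~\ref{wave}, $\alpha$ meets $h^{-1}(u)\in\cD$, so $h(\alpha)$ meets $u$. Lemma~\ref{attract}, with $X=\{h(\alpha)\}$, gives $k$ such that $t=T_u^kh$ takes $\alpha$ into $\cO$. Twisting along the disc bounded by $u$ extends $T_u$ over the upper tangle, so $t\cD=T_u^k\,\cU=\cU$. Thus $t\cO\cap\cU=t(\cO\cap\cD)=\varnothing$, as required.

Now $\alpha$ lies in both $\cO$ and $t^{-1}\cO$. Lemma~\ref{attract}, with $X=\cH$ and $C=2$, gives $\ell$ such that $T_\alpha^\ell\cH\subset\cO\cap t^{-1}\cO$. Setting $s=tT_\alpha^\ell$, we have $s\cH\subset t\cO\cap\cO$. Since $t\cO$ is disjoint from $\cU$ and $\cO$ is disjoint from $\cL$, both disc sets lie outside $s\cH$. Hence they lie in $s\rho\cH$, and we take $g=s\rho$.
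\end{proof}

\section{Proof of Main Theorem}

Choose a bridge sphere $P$ for $K$ with $b(K,P)=b$, and let $N=\max(n,2b)$. Take $g$ from Proposition~\ref{both} and $c_N$ from Proposition~\ref{far}. Twisting around the crossing curve $\gamma=g(c_N)$ produces a knot $K'$ that differs from $K$ by one crossing change. Since $T_\gamma\,\cU\subset T_\gamma\, g\cH=g\,T_{c_N}\cH$ and $\cL\subset g\cH$, equation \eqref{newdistance} gives
\[
d(K',P)=d(T_\gamma\,\cU,\cL)\geq d(T_{c_N}\cH,\cH)>N.
\]
As $N\geq 2b$, Theorem~\ref{tomova} shows that no bridge sphere for $K'$ has fewer than $b$ bridges. Thus $\bn(K')=b$, and so $\bd(K')\geq d(K',P)>n$. \qed

\section{Precedents}

Theorem~\ref{main} is due to \cite{BCJTT}, as is the plan of twisting around a crossing curve in a perturbed bridge sphere and then appealing to \cite{Tomova}. He and Taylor \cite{HT} later used such twists for more general bridge surfaces. For Heegaard splittings of closed manifolds, Lustig and Moriah \cite{LM} had shown that one twist around a generic curve gives high distance. Their proof uses train tracks and Kerckhoff's theorem that the limit set of the handlebody group has measure zero.

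The tools used above are all known. Sets like $\cH$ appear in the ping-pong proof that two Dehn twists generate a free group; see \cite[Chapter 3]{FM}. Lemma~\ref{product} is a form of the ``Cauchy--Schwarz inequality'' of Hamidi-Tehrani \cite[Lemma 1.6]{Hamidi}. Bounding distance from below by nested sets of curves goes back to Masur and Minsky \cite{MM}, whose sets come from train tracks.

Lemma~\ref{wave} is the classical wave argument, with balance standing in for Kobayashi's ``full type'' condition \cite{Kobayashi}. It is used to build high distance splittings in \cite{Hempel, MMS} and high distance bridge surfaces in \cite{BTY, IS}. Lemma~\ref{attract} is the familiar fact that $T_c^kx$ converges projectively to $c$. Twisting along a disc, in order to move a curve while preserving a disc set, appears in \cite{MMS}, and the first step of Proposition~\ref{both} is modeled on the fact that the limit set of the handlebody group is nowhere dense \cite{Masur}.

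What this paper contributes is the way these tools are combined. The single estimate \eqref{meets} provides both the nested sets and the crossing change, and the disc sets then only have to be placed inside a copy of $\cH$.

\section{Possible Extensions}

Replacing $T_c$ by $T_c^k$ in \eqref{meets} only improves the estimate when $k\neq0$. Consequently the same curve $\gamma$ works for every nonzero number of full twists, of either sign.

The argument also covers the two-bridge statement conjectured in \cite{BCJTT}. There $b=2$, and distance is measured in the Farey graph, where curves are adjacent if their intersection number is $2$. Inequality \eqref{meets} gives $i(T_cx,y)\geq3$, so Proposition~\ref{far} holds unchanged. The set $\cD$ is a single round curve, and with $\cM=\cD$, Lemma~\ref{wave} is immediate and Proposition~\ref{both} follows as before. The resulting knot is nontrivial as soon as the distance exceeds $1$, so its bridge number is $2$.

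A second conjecture in \cite{BCJTT} concerns bridge surfaces of positive genus. We expect the method to apply, with a filling pair of curves in place of $\alpha$ and $\beta$, but we have not carried this out.

\end{document}
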